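\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[hidelinks]{hyperref}
\newtheorem{Le}{Lemma}[subsection]
\newtheorem{Co}[Le]{Corollary}
\newtheorem*{Thm}{Theorem}
\newtheorem*{Qu}{Question}
\newtheorem*{LemA}{Lemma A}
\newtheorem*{LemB}{Lemma B}
\theoremstyle{definition}
\newtheorem{De}[Le]{Definition}
\newtheorem{Rk}[Le]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Ap}{\mathbb A_f^p}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\git}{/\!/}
\newcommand{\Eell}{\mathcal E_{\mathrm{ell}}}

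\title{A stable trace formula with exact endoscopic support\\ for Newton strata of Shimura varieties of abelian type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a Newton stratum of a Shimura variety of abelian type with hyperspecial level at $p$. We express the Lefschetz numbers of Frobenius--Hecke correspondences on the stratum as sums of elliptic stable distributions on endoscopic groups, with no hypothesis on the derived group or on the centre. We then determine exactly which endoscopic groups contribute. At $p$ the criterion is a finite computation with the weights of a minuscule representation of the dual group. This strengthens a theorem of Kelkar, whose necessary condition turns out not to be sufficient. For example, $\mathrm{GSO}_8$ contributes to a certain stratum of the moduli space of abelian fourfolds for odd powers of Frobenius, but not for even ones.
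\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{General context and motivation}
The Langlands--Kottwitz method computes traces on the cohomology of a Shimura variety by counting fixed points modulo $p$, and then rewrites the count in terms of stable distributions on endoscopic groups. Kottwitz did this for PEL types A and C \cite{Ko90,Ko92}, and Kisin, Shin and Zhu for all data $(G,X)$ of abelian type \cite{KSZ}. Frobenius and the prime-to-$p$ Hecke operators preserve the Newton strata of the special fibre, so the same problem can be posed for each stratum. Kret \cite{Kr} and Liu \cite{Li1,Li2} studied it for Kottwitz varieties, where there is no endoscopy. For the related Igusa varieties, stable trace formulas are due to Shin \cite{Sh} and Bertoloni Meli--Shin \cite{BMS}.

The closest earlier result is the main theorem of Kelkar \cite{Ke}. It gives a stable trace formula for the stratum indexed by a class $b$ and for large powers of Frobenius. It assumes that $G^{\mathrm{der}}$ is simply connected and that the centre of $G$ has the same split rank over $\Q$ and over $\R$. The sum runs over the set $\Eell(G)_b$ of elliptic endoscopic data for which the Newton and Kottwitz points of $b$ come from a class in $B(H_{\Q_p})$. This set is an upper bound for the data that contribute, which leaves the following open.

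\begin{Qu}
Exactly which endoscopic data contribute to a given Newton stratum?
\end{Qu}

We remove both hypotheses and answer this question for every Shimura datum of abelian type.

\subsection{Statement of main result}
Write $c_b(n,f^p,\xi)$ for the alternating trace of $\Frob_q^n\times f^p$ on the compactly supported cohomology of the stratum $b$ with coefficients in $\mathcal F_\xi$. The remaining notation, including the explicit subset $\Eell(G)_{b,n}\subset\Eell(G)_b$, is explained in Section \ref{details}.

\begin{Thm}
Let $(G,X)$ be any Shimura datum of abelian type, with hyperspecial level at $p$, and let $b\in B(G_{\Q_p},\mu_h^{-1})$.
\begin{enumerate}
\item For every compact $\Omega\subset G(\Ap)$ there is an $n_0$ such that
\begin{equation}\label{main}
c_b(n,f^p,\xi)=\sum_{\cH\in\Eell(G)_{b,n}}\iota(G,H)\,\ST_e^{H_1}\bigl(h^p\cdot h_p\chi^{\cH}_{b,n}\cdot h_\infty\bigr)
\end{equation}
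for all $n\ge n_0$, all $\xi$, and all $f^p$ supported in $\Omega$. If the closure of the stratum is proper, one can take $n_0=1$.
\item The index set is exact. Fix $\cH\in\Eell(G)$ and $\xi$, and call $\ST_e^{H_1}(h^p\cdot h_p\chi^{\cH}_{b,n}\cdot h_\infty)$ the term of $\cH$. If $\cH\notin\Eell(G)_{b,n}$, this term is zero for all $f^p$. Conversely, there is a compact $\Omega\subset G(\Ap)$ with the following property. For every $n\ge1$ with $\cH\in\Eell(G)_{b,n}$, there is an $f^p$ supported in $\Omega$ for which the term of $\cH$ is non-zero and the terms of all other data are zero.
\end{enumerate}
\end{Thm}

The set $\Omega$ in part (2) does not depend on $n$. So for large $n$ the function $f^p$ falls under part (1), and the term of $\cH$ accounts on its own for a non-zero Lefschetz number.

That the two hypotheses can be removed was expected in \cite[\S4]{Ke}, and we deduce it from \cite{KSZ} by varying $\xi$. Most of the work goes into part (2). The lower bound on $n$ cannot be dropped for all strata (Remark \ref{smalln}). Like that of \cite{Ke}, the theorem concerns the geometric side; we do not carry out the spectral comparison.

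\subsection{Further details on main result}\label{details}
\subsubsection{Setup}
\begin{itemize}
\item $Z$ is the centre of $G$ and $\mu=\mu_h^{-1}$. The level is $K=K^pK_p$, with $K_p$ hyperspecial and $K^p$ neat. Given $f^p\in\mathcal C_c^\infty(G(\Ap))$, we use any such $K^p$ under which $f^p$ is bi-invariant.
\item $\overline S_{K^p}$ is the special fibre, over $\F_q$, of the canonical integral model at a place above $p$. Its Newton strata \cite{SZ} are denoted $\overline S_{K^p}(b)$, and $\overline\nu_G(b)$ is the Newton point of $b$. The integer $j$ is defined by $p^j=q^n$.
\item We fix $\ell\ne p$ and an isomorphism $\overline\Q_\ell\simeq\mathbb C$. The coefficient $\xi$ is a non-zero algebraic representation of $G$ with a central character. As in \cite{KSZ}, it is trivial on the anticuspidal part of $Z$, so that it defines a local system $\mathcal F_\xi$.
\item $\Eell(G)$ is the set of isomorphism classes of elliptic endoscopic data $\cH$, with group $H$ and element $s\in Z(\hat H)$. We take from \cite{KSZ} the constant $\iota(G,H)>0$, the central extension $H_1\to H$, the elliptic stable distribution $\ST_e^{H_1}$, and the function $h=h^ph_ph_\infty$ attached to $(f^p,n,\xi)$. They are reviewed in Section \ref{ksz}.
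\item Following \cite{Ke}, $f^{\cH}:\mathcal N(H)\to\mathcal N(G)$ is the map on Newton points induced by admissible embeddings of tori. Its fibres are finite. The function $\chi^{\cH}_{b,n}$ is the characteristic function of the elements of $H(\Q_p)$ whose Newton point maps to $j\overline\nu_G(b)$. We pull it back to $H_1(\Q_p)$.
\end{itemize}

\subsubsection{A Laurent polynomial}
Suppose that $H$ is unramified at $p$. Let $T$ be a maximal torus of a Borel subgroup of $H_{\Q_p}$. Put $Y=X_*(T)=X^*(\hat T)$, let $\tau$ be the action of Frobenius on $Y$ and on $\hat T$, and put $\fa=Y^\tau\otimes\Q$.

Regard $\hat T\subset\hat H\subset\hat G$. The pinned action of Frobenius on $\hat H$ extends to an automorphism $\vartheta$ of $\hat G$ which differs from the Frobenius of $\hat G$ by an inner automorphism. Let $V$ be the irreducible representation of $\hat G$ with extreme weight $\mu$, and choose $A\in\mathrm{GL}(V)$ with $AgA^{-1}=\vartheta^j(g)$ for $g\in\hat G$. For $t\in\hat T$ put $N_j(t)=t\,\vartheta(t)\cdots\vartheta^{j-1}(t)$ and
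\[
\Psi_j(t)=\tr\bigl(s\,N_j(t)\,A\mid V\bigr),\qquad \Psi_j=\sum_{\lambda\in Y^\tau}a_\lambda e^\lambda .
\]
Every exponent has the form $\lambda+\tau\lambda+\dots+\tau^{j-1}\lambda$ for a $\tau^j$-fixed weight $\lambda$ of $V$. Other choices replace $\Psi_j(t)$ by a non-zero multiple of $\Psi_j(zt)$ with $z\in Z(\hat H)$, which affects none of the conditions below.

By a \emph{Levi subgroup} we mean a Levi factor $L\supset T$ of a parabolic subgroup of $H_{\Q_p}$. Let $Q_L\subset Y^\tau$ be the group of $\tau$-invariants in the coroot lattice of $L$. Let $\pr_L$ be the projection of $\fa$, along $Q_L\otimes\Q$, onto the subspace of cocharacters central in $L$. It is constant on each coset $C\in Y^\tau/Q_L$, and we call its value $\nu_C$ the \emph{slope} of $C$.

\subsubsection{Main result}
We define $\Eell(G)_{b,n}$ to be the set of $\cH\in\Eell(G)$ satisfying three conditions.
\begin{itemize}
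\item[(E1)] For each prime $v\ne p$, some maximal torus of $H_{\Q_v}$ transfers to $G_{\Q_v}$.
\item[(E2)] Some maximal torus of $H_\R$ transfers to an elliptic maximal torus of $G_\R$.
\item[(E3)] $H$ is unramified at $p$, and there are a Levi subgroup $L$ and a coset $C\in Y^\tau/Q_L$ with
\[
f^{\cH}(\nu_C)=j\,\overline\nu_G(b)\qquad\text{and}\qquad\sum_{\lambda\in C}a_\lambda\ne0 .
\]
\end{itemize}
Condition (E3) implies $\cH\in\Eell(G)_b$. Indeed, take a weight of $V$ which gives an exponent in $C$. The basic class in $B(L)$ with this Kottwitz point has Newton point $\nu_C/j$, and its image in $B(H_{\Q_p})$ is as required.

Part (2) of the theorem rests on two lemmas. Let $\varphi_j$ be the spherical function on $H(\Q_p)$ with Satake transform $\Psi_j$, and let $\SO_\gamma$ denote the stable orbital integral.

\begin{LemA}
Suppose that $\cH$ satisfies \textup{(E2)} and is unramified at $p$. For $n\ge1$ and $\nu\in\fa$, the following are equivalent.
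\begin{enumerate}
\item[(i)] $\SO_\gamma(\varphi_j)\ne0$ for some strongly regular $\gamma\in H(\Q_p)$ with Newton point $\nu$.
\item[(ii)] $\sum_{\lambda\in C}a_\lambda\ne0$ for some Levi subgroup $L$ and some $C\in Y^\tau/Q_L$ of slope $\nu$.
\end{enumerate}
\end{LemA}

A semisimple $\gamma\in H$ determines a semisimple geometric conjugacy class in $G$, so $\tr\xi(\gamma)$ makes sense. Call $\gamma$ \emph{very regular} if the image of this class in $G^{\ad}$ is strongly regular.

\begin{LemB}
Fix $b$ and $\xi$. Suppose that $\cH$ satisfies \textup{(E1)} and \textup{(E2)} and is unramified at $p$. There are finitely many maximal $\Q$-tori $T_i\subset H$ and compact sets $\Omega_i\subset T_i(\Ap)$ such that:
\begin{enumerate}
\item each $T_i$ transfers to $G$ at every prime, and to an elliptic torus of $G$ over $\R$;
\item for every $n$ satisfying \textup{(E3)}, some $T_i(\Q)\cap\Omega_i$ contains a very regular $\gamma$ with $\tr\xi(\gamma)\ne0$ and $\SO_\gamma(\varphi_j\chi^{\cH}_{b,n})\ne0$.
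\end{enumerate}
\end{LemB}

\subsection{Examples}
\subsubsection{A datum in $\Eell(G)_b$ which never contributes}
Let $G=\mathrm U(2,4)$ over $\Q$, let $p$ be inert, and let $H=\mathrm U(5)\times\mathrm U(1)$. The hypotheses of \cite{Ke} hold, and so do (E1) and (E2). Here $j=2n$ and $\vartheta^2=1$. Writing $(X_1,X_2,1,X_2^{-1},X_1^{-1};1)$ for $N_j(t)$, we find
\[
\Psi_j=(X_1+X_1^{-1})(X_2+X_2^{-1})+1 .
\]
The monomials $X_1X_2$ and $1$ show that $H$ contributes to the $\mu$-ordinary and basic strata.

Now let $b$ have Newton point $(\frac14,\frac14,0,0,-\frac14,-\frac14)$. Condition (E3) would need a monomial of total degree one, so $H$ contributes for no $n$. Yet $\cH\in\Eell(G)_b$: the Newton point comes from $B(\mathrm U(5))$, and the factor $\mathrm U(1)$ can be used to adjust the Kottwitz point.

\subsubsection{Siegel modular varieties}
Let $G=\mathrm{GSp}_{2g}$ and $H=\mathrm G(\mathrm{Sp}_{2g'}\times\mathrm{SO}_{2g''})$, with $g=g'+g''$. Condition (E1) is automatic, and (E2) says that $g''$ is even. Up to a constant and a central monomial,
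\[
\Psi_n=\prod_{k\le g'}\bigl(x_k^{n/2}+x_k^{-n/2}\bigr)\prod_{k>g'}\bigl(x_k^{n/2}-x_k^{-n/2}\bigr).
\]
Consider the ways of splitting the polygon of $b$ into symmetric polygons of heights $2g'$ and $2g''$ with integral breakpoints. Let $2m$ be the multiplicity of the middle slope in the second polygon. The proof of Lemma \ref{dichotomy} shows that for odd $n$, (E3) holds exactly when some splitting has $m\ne1$. For even $n$ it holds exactly when some splitting has $m$ even.

Thus $\mathrm{GSO}_8$ contributes to the stratum of abelian fourfolds with slopes $0,(\frac12)^6,1$ if and only if $n$ is odd.

\subsection*{Structure of the text}
Section \ref{prelim} recalls the results that we use. Section \ref{lemmas} proves Lemmas A and B. Section \ref{proof} proves the theorem, and needs only the statements of these two lemmas.

\section{Preliminaries}\label{prelim}
\subsection{Review of Newton points and spherical functions}
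\begin{itemize}
\item $F=\Q_p$, and $H$ is an unramified group over $F$, with $T$, $Y$, $\tau$, $\fa$ as above. The set $\mathcal N(H)$ is the quotient of $\fa$ by the relative Weyl group. For $\nu\in\fa$, its centralizer is the Levi subgroup $M_\nu$.
\item Spherical functions are taken with respect to a hyperspecial point in the apartment of $T$, and hyperspecial subgroups have volume one.
\item For $C\in Y^\tau/Q_L=\pi_1(L)^\tau$, we write $L(F)^C$ for the fibre over $C$ of the Kottwitz homomorphism. It is stable under stable conjugacy.
\end{itemize}

Deligne \cite{De76} attaches to $\gamma\in H(F)$ a rational cocharacter $\nu_\gamma$, which is defined over $F$ and commutes with $\gamma$. Its weights in any representation are the valuations of the eigenvalues of $\gamma$. Its class in $\mathcal N(H)$ is the Newton point of $\gamma$. This class is locally constant in $\gamma$ and depends only on the image of $\gamma$ in $H\git H$; see \cite[\S\S3.2, 3.4]{Ke}.

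Let $H(F)_\nu$ be the set of elements with Newton point $\nu$. Its conjugacy classes correspond bijectively to those of $M_\nu(F)_\nu$. If $\gamma\in L(F)^C$ has Newton point central in $L$, that point is $\nu_C$.

\begin{Le}\label{standard}
Let $f$ be spherical on $H(F)$, with Satake transform $\sum a_\lambda e^\lambda$. For $C\in Y^\tau/Q_L$, let $f_{L,C}$ be the spherical function on $L(F)$ with transform $\sum_{\lambda\in C}a_\lambda e^\lambda$. Let $\bar f_{L,C}$ be the one on $L^{\ad}(F)$ whose transform is the image of this sum. Suppose that $\gamma\in L(F)^C$ is strongly regular in $H$ and has strongly regular image $\bar\gamma$ in $L^{\ad}$. Then
\[
\SO_\gamma(f),\qquad\SO_\gamma(f_{L,C}),\qquad\SO_{\bar\gamma}(\bar f_{L,C})
\]
are positive multiples of one another.
\end{Le}
\begin{proof}
The constant term $f_L$ has the same Satake transform as $f$, and $f_{L,C}$ is its restriction to $L(F)^C$. The first comparison is therefore the descent formula $\SO_\gamma(f)=|D_{H/L}(\gamma)|^{-1/2}\SO_\gamma(f_L)$.

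By the integral defining the Satake transform, the pullback of $\bar f_{L,C}$ to $L(F)^C$ has the same transform as $f_{L,C}$. So the two functions agree. The last two stable orbital integrals are then integrals of one function over $(L_\gamma\backslash L)(F)=(L^{\ad}_{\bar\gamma}\backslash L^{\ad})(F)$.
\end{proof}

Stable orbital integrals are locally constant on the strongly regular set. In deciding whether they vanish on an open set, we may therefore impose further generic conditions on $\gamma$. If they vanish on the whole strongly regular set, they vanish at all semisimple elements \cite[\S3]{Ko88}.

\subsection{Review of the formula of Kisin--Shin--Zhu}\label{ksz}
We use the following four facts, valid for every $n\ge1$. They are Theorems 2 and 3 of the Introduction of \cite{KSZ}, together with the constructions in their proofs in Chapters 3 and 6--8 there. In \cite{KSZ} the power of Frobenius is taken large only in order to identify the sum of naive local terms with a trace on cohomology.

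In (K1) and in \eqref{total}, $f^p$ is the characteristic function of a double coset $K^pgK^p$, divided by the volume of $K^p$. We write $\mathrm{Fix}$ for the finite set of fixed points of the correspondence $\Frob_q^n\times f^p$ on $\overline S_{K^p}$.

\textbf{(K1) Fixed points.} The set $\overline S_{K^p}(\overline\F_q)$ is partitioned, independently of $g$ and $n$, into subsets $S(\phi)$ indexed by admissible morphisms. Each $\phi$ has a class $b_\phi\in B(G_{\Q_p},\mu)$. To $y\in\mathrm{Fix}$ lying over $S(\phi)$ is attached a semisimple $\gamma_y\in G(\Q)$. It is geometrically conjugate to the norm of a representative $\delta\in G(\Q_{p^j})$ of $b_\phi$. For every $\xi$, the naive local term at $y$ is $\tr\xi(\gamma_y)$.

\textbf{(K2) Stabilization.} One has
\begin{equation}\label{total}
\sum_{y\in\mathrm{Fix}}\tr\xi(\gamma_y)=\sum_{\cH\in\Eell(G)}\iota(G,H)\ST_e^{H_1}(h),\qquad \ST_e^{H_1}(h)=\sum_\gamma w(\gamma)\SO_\gamma(h).
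\end{equation}
Here $\gamma$ runs over the elliptic stable classes of $H(\Q)$ modulo $Z(\Q)\cap K$, and $\SO_\gamma$ is computed at a lift to $H_1(\Q)$. The weights $w(\gamma)$ are positive, do not depend on $h$, and depend on $K$ only through $Z(\mathbb A_f)\cap K$. Only finitely many pairs $(\cH,\gamma)$ give a non-zero term.

\textbf{(K3) The test function.} One has $h=0$ unless $\cH$ satisfies (E2) and is unramified at $p$. In that case:
\begin{itemize}
\item $h^p$ is an endoscopic transfer of $f^p$.
\item $\SO_\gamma(h_\infty)=0$ unless $\gamma$ is $(G,H)$-regular and $\R$-elliptic. For such $\gamma$ it is $\tr\xi(\gamma)$ times a non-zero factor independent of $\xi$.
\item $h_p$ is the pullback of $\varphi_j$ times a nowhere vanishing function that is constant on stable classes.
\end{itemize}

Let us explain the last point. If $G^{\mathrm{der}}$ is simply connected, $h_p$ is a quasi-character times a spherical function whose Satake transform is a non-zero multiple of $\Psi_j$; see \cite[Theorem 2.1.3]{Ko84} and \cite[\S\S7, 9]{Ko90}. In general one applies this construction to a $z$-extension $G_1$ of $G$, unramified at $p$, and to a lift of $\mu$. One then averages the result against a character of the kernel $Z_1(\Q_p)$. The function being averaged is supported over one element of $\pi_1(G_1)$. Its support therefore meets each $Z_1(\Q_p)$-coset in at most one $Z_1(\Z_p)$-coset, so the average has the stated form.

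\textbf{(K4) A single term.} Let $\gamma\in H(\Q)$ be very regular, with centralizer $T_\gamma$, and suppose that $\SO_\gamma(h)\ne0$ for some $f^p$. Then $T_\gamma$ has an admissible embedding in $G$ over $\Q$. Let $\gamma_0$ be the image of $\gamma$, and let
\[
\kappa\in\mathfrak K(T_\gamma/\Q)\subset(\hat T_\gamma/Z(\hat G))^{\Gamma_\Q}
\]
be the image of $s$. For all $f^p$,
\[
\SO_\gamma(h)=N(\gamma_0,\kappa)\Or^\kappa_{\gamma_0}(f^p).
\]
Here $\Or^\kappa$ is the $\kappa$-orbital integral on $G(\Ap)$. The factor $N(\gamma_0,\kappa)$ collects the terms at $p$ and $\infty$, and depends only on $\gamma_0$, $\kappa$, $n$ and $\xi$. The pair $(\gamma_0,\kappa)$ determines $\cH$; compare \cite[Lemma 9.7]{Ko86}.

\section{Proofs of Lemma A and Lemma B}\label{lemmas}
Let $f$ be spherical on $H(F)$, with transform $\Psi=\sum a_\lambda e^\lambda$. Fix $\nu\in\fa$ and put $M=M_\nu$. Conditions (i) and (ii) of Lemma A make sense for $f$. We consider two properties of the pair $(\Psi,\nu)$.

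\textbf{(P)} There are a Levi subgroup $L$ and a coset $C\in Y^\tau/Q_L$ of slope $\nu$ such that the $a_\lambda$ with $\lambda\in C$ are not all zero, and the non-zero ones have the same argument.

\textbf{(O)} There is a set $J$, possibly empty, of $F$-simple factors of $M^{\ad}$ of the form $\Res_{F'/F}\mathrm{PSO}_{2m}$, with $\mathrm{PSO}_{2m}$ split and $m\ge3$ odd, for which the following holds. Whenever $\pr_M\lambda=\nu$ and $a_\lambda\ne0$, the component of $\lambda$ in each of these factors lies in $\Z^m$, and $a_{\theta_J\lambda}=-a_\lambda$.

In (O) we use the standard coordinates, in which the coweight lattice of $\mathrm{PSO}_{2m}$ is $\Z^m\cup(\Z+\frac12)^m$. The involution $\theta_J$ of $\fa$ is $-1$ on the coroots of the factors in $J$, and $+1$ on the common kernel of their roots. For $J=\emptyset$, property (O) says that no exponent projects to $\nu$.

We show that (P) implies (i) and (ii), that (O) excludes both, and that $\Psi_j$ always has one of the two properties.

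\subsection{A non-vanishing criterion}
The next formula is the case of the trivial representation in Clozel's calculus of compact traces \cite{Cl90}, which Kret applied to Newton strata in \cite{Kr}. Let $\rho_H$ be half the sum of the positive absolute roots. For dominant $\nu$, let $\mathcal C_\nu$ be the set of differences of $\nu$ and a non-negative combination of the simple relative coroots of $M_\nu$.

\begin{Le}\label{volume}
For dominant $\nu$,
\[
\int_{H(F)_\nu}f=\sum_{\lambda\in\mathcal C_\nu}a_\lambda\,p^{\langle\rho_H,\lambda\rangle}.
\]
\end{Le}
\begin{proof}
We use induction on the semisimple rank. Suppose first that $M\ne H$. On $M(F)_\nu$ one has $|D_{H/M}|^{1/2}=p^{\langle\rho_H,\nu\rangle}$. The Weyl integration formula and descent give
\[
\int_{H(F)_\nu}f=p^{\langle\rho_H,\nu\rangle}\int_{M(F)_\nu}f_M .
\]
For $\lambda\in\mathcal C_\nu$ one has $\langle\rho_H,\nu\rangle+\langle\rho_M,\lambda\rangle=\langle\rho_H,\lambda\rangle$. So the formula for $M$ gives the one for $H$.

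Now let $\nu$ be central. We may assume that every exponent satisfies $\pr_H\lambda=\nu$. Then both sides vanish for every other central point. The integral of $f$ over $H(F)$ is $\sum a_\lambda p^{\langle\rho_H,\lambda\rangle}$. By Langlands' lemma \cite[IV.6]{BW}, the sets $\mathcal C_{\nu'}$ with $\nu'$ dominant partition $\fa$. Subtracting the formulas for the non-central $\nu'$ gives the result.
\end{proof}

\begin{Co}\label{P}
Property \textup{(P)} implies \textup{(i)} and \textup{(ii)}.
\end{Co}
\begin{proof}
Condition (ii) is clear. The transform of $f_{L,C}$ is invariant under the relative Weyl group of $L$, so it has an $L$-antidominant exponent. This exponent lies in the set $\mathcal C_\nu$ formed for $L$. By Lemma \ref{volume}, the integral of $f_{L,C}$ over $L(F)_\nu$ is a non-empty sum of non-zero terms with the same argument, so it is non-zero. By the stable Weyl integration formula, $f_{L,C}$ has a non-zero strongly regular stable orbital integral on $L(F)_\nu$. Lemma \ref{standard} gives (i).
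\end{proof}

\subsection{A vanishing criterion}
An element of a $p$-adic group is \emph{compact} if it lies in a compact subgroup, that is, if its Newton point is zero.

\begin{Le}\label{outer}
Let $m\ge3$ be odd, and let $\theta$ be the pinned involution of the split group $\mathrm{PSO}_{2m}$ over a $p$-adic field. Let $f$ be a spherical function whose Satake exponents lie in $\Z^m$. Then $f$ and $f\circ\theta$ have the same orbital integral at every compact regular semisimple element.
\end{Le}
\begin{proof}
\emph{Passage to the cocenter.} Let $\mathcal I$ be the standard Iwahori subgroup and $\widetilde W$ the extended affine Weyl group. We use two results of He and Nie \cite{HN}, recalled in \cite[Introduction and \S2]{He}.

The first is that the Iwahori--Hecke algebra modulo commutators is spanned by elements $T_{\mathcal O}$ indexed by the conjugacy classes of $\widetilde W$. Here $T_{\mathcal O}$ is the image of $\mathbf 1_{\mathcal Iw\mathcal I}$ for any $w$ of minimal length in $\mathcal O$. The algebra is graded by the fundamental group, so the image of $f$ is a combination of the $T_{\mathcal O}$ with $\mathcal O\subset\Z^m\rtimes W(D_m)$. The involution $\theta$ preserves $\mathcal I$ and sends $T_{\mathcal O}$ to $T_{\theta\mathcal O}$.

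\emph{Classes of infinite order.} The second result \cite[Proposition 2.7]{HN} is that $\mathcal O$ has a minimal length element $ux$ of the following shape. The element $u$ lies in a finite standard parabolic subgroup $W_\Sigma$. The element $x$ normalizes $\Sigma$, is minimal in $W_\Sigma x$, and satisfies $\ell(x^k)=k\ell(x)$ for all $k\geq1$.

The $k$-th power of an element of $\mathcal Iux\mathcal I$ then lies in $\mathcal IW_\Sigma x^k\mathcal I$. If $ux$ has infinite order, then $\ell(x)>0$, so $\mathcal Iux\mathcal I$ contains no compact element. Such classes contribute nothing.

\emph{Classes of finite order.} It remains to show that $\theta\mathcal O=\mathcal O$ when $w\in\mathcal O$ has finite order. Call an element of $\Z^m\rtimes W(B_m)$ odd if it changes an odd number of signs. The map $\theta$ is conjugation by an odd element. So it suffices to find an odd element commuting with $w$.

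Write $w$ as a product of commuting elements $w_i\in\Z^{m_i}\rtimes W(B_{m_i})$, one for each cycle of the underlying permutation. If some $w_i$ is odd, we are done. Otherwise choose $i$ with $m_i$ odd. Being even and of finite order, $w_i$ is conjugate to a permutation matrix. The corresponding conjugate of $-1\in W(B_{m_i})$ is odd and commutes with $w$.
\end{proof}

\begin{Co}\label{O}
If \textup{(O)} holds, then \textup{(i)} and \textup{(ii)} both fail.
\end{Co}
\begin{proof}
Since $2\Z^m$ lies in the coroot lattice of $D_m$, we have $\theta_J\lambda-\lambda\in Q_M$ for every exponent $\lambda$ projecting to $\nu$.

\emph{Condition (ii).} Let $C\in Y^\tau/Q_L$ have slope $\nu$, so that $L\subset M$. For an exponent $\lambda\in C$, the vector $\lambda-\nu$ lies in $Q_L\otimes\Q$, and so does its component in each simple factor of $M$. Hence
\[
\theta_J\lambda-\lambda\in Q_M\cap(Q_L\otimes\Q)=Q_L .
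\]
So $\theta_J$ permutes the exponents in $C$ and changes the signs of their coefficients. Their sum is zero.

\emph{Condition (i).} An element of $H(F)_\nu$ is conjugate to some $\gamma\in M(F)^C$, where $C$ has slope $\nu$ and $\bar\gamma$ is compact. Let $\theta$ be the product of the pinned involutions of the factors in $J$. As each $m$ is odd, $\theta$ and $\theta_J$ differ by an element of the Weyl group. Thus $\bar f_{M,C}\circ\theta=-\bar f_{M,C}$.

Write $\bar f_{M,C}$ as a sum of pure tensors and apply Lemma \ref{outer} to the factors in $J$. It follows that the compact regular orbital integrals of $\bar f_{M,C}$ vanish. Now apply Lemma \ref{standard}.
\end{proof}

\subsection{The shape of $\Psi_j$}
Assume the hypotheses of Lemma A. If $T'\subset G_\R$ is an elliptic maximal torus, complex conjugation acts on $\hat T'/Z(\hat G)$ by inversion. By (E2) it fixes $s$. Hence
\[
s^2\in Z(\hat G).
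\]

\textbf{Reduction to a simple group.} We want to prove that $(\Psi_j,\nu)$ satisfies (P) or (O). The exponents of $\Psi_j$ lie in a single coset of the coroot lattice of $G$. If the image of $\nu$ in $\pi_1(G)\otimes\Q$ differs from theirs, (O) holds with $J=\emptyset$. Otherwise nothing changes on replacing $\hat G$ by the simply connected cover of its derived group. After this replacement $s$ is fixed by $\vartheta$ modulo the centre.

The data are now a product over the $\vartheta$-orbits of simple factors. A product satisfies (P) if all its factors do, and satisfies (O) if one of them does. So we may assume that there is one orbit, of length $d$.

Identify the $d$ simple factors by means of the powers of $\vartheta$. Projection to the first factor identifies $Y^\tau$, with its sublattices $Q_L$, with the corresponding objects for that factor and $\vartheta^d$. The operator $sN_j(t)A$ permutes the tensor factors of $V$ in cycles of length $c'=d/\gcd(d,j)$. Its trace is the product of the traces of the return maps of these cycles.

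Put $c=j/\gcd(d,j)$, and from now on write $\hat G$ and $\vartheta$ for the first factor and $\vartheta^d$. Up to a constant, $\Psi_j$ becomes
\begin{equation}\label{product}
\Psi(t)=\prod_i\tr\bigl(s^{c'}N_c(t)A_i\mid V_i\bigr),\qquad\gcd(c,c')=1 .
\end{equation}
Here $V_i$ is minuscule and $A_i$ intertwines $\vartheta^c$. We omit the trivial $V_i$.

Deligne's classification of data of abelian type \cite[2.3.8--2.3.10]{De79} leaves the following possibilities, in which $E$ is the standard representation.
\begin{itemize}
\item $\hat G=\mathrm{SL}(E)$, and the $V_i$ are exterior powers of $E$.
\item $\hat G=\mathrm{Sp}(E)$, and all the $V_i$ equal $E$.
\item $\hat G=\mathrm{Spin}(E)$ with $\dim E$ odd, and all the $V_i$ equal the spin representation.
\item $\hat G=\mathrm{Spin}(E)$ with $\dim E\ge8$ even. Either all the $V_i$ equal $E$, or all are half-spin representations.
\end{itemize}
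Triality does not occur, so in the last three cases $\vartheta$ is induced by an isometry $g$ of $E$.

\begin{De}\label{shapes}
We call $\Psi$ \emph{positive} if, for some $z\in Z(\hat H)$, the function $\Psi(zt)$ is a constant times a Laurent polynomial with non-negative coefficients. This includes $\Psi=0$.

We call $\Psi$ a \emph{signed character} if there are coordinates $\fa=\Q^I$, with $I=I'\sqcup I''$, such that the following hold.
\begin{enumerate}
\item Up to positive scalars, the relative roots of $H$ are the $\pm x_k\pm x_l$ with $k\ne l$ in the same part of $I$, together with all or none of the $\pm x_k$ in each part.
\item Writing $|\lambda|''=\sum_{k\in I''}\lambda_k$, one has
\[
\Psi=\mathrm{const}\cdot\sum_\lambda m(\lambda)\exp(\pi i|\lambda|'')\,e^{c\lambda}.
\]
Here $m$ gives the weight multiplicities of a representation of the Lie algebra of type $B$, $C$ or $D$ with coordinates $I$. All the weights are congruent modulo its root lattice.
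\item If the weights are half-integral, then $c$ is even, and the part of $H$ belonging to $I''$ is, up to isogeny, a restriction of scalars of a split even orthogonal group in its standard coordinates. In type $D$ the same holds for $I'$.
\end{enumerate}
\end{De}

\begin{Le}\label{shape}
The polynomial \eqref{product} is positive or a signed character.
\end{Le}
\begin{proof}
\emph{Pinned automorphisms.} The weights of an $\hat H$-constituent of $V_i$ form one Weyl orbit, and the weight spaces of $V_i$ are lines. A $\tau^c$-fixed weight is conjugate to a dominant one under the $\tau^c$-fixed subgroup of the Weyl group of $\hat H$. Since $\vartheta$ preserves a pinning of $\hat H$, that subgroup has $\vartheta^c$-fixed representatives. This gives:
\begin{itemize}
\item[($*$)] $s^{c'}A_i$ acts by one scalar on all the $\tau^c$-fixed weight lines of a given $\hat H$-constituent.
\end{itemize}
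In particular $\Psi$ is positive if $s$ is central. Assume that it is not. Then $s$ has two eigenspaces $E_\pm$ on $E$, with opposite eigenvalues. Either $Z(\hat H)/Z(\hat G)$ has order two, or it is $\mathbb G_m$ and $\hat H$ is a maximal Levi subgroup of $\hat G$.

\emph{The Levi case.} Suppose that $Z(\hat H)/Z(\hat G)=\mathbb G_m$, with $\tau$ acting trivially. Then $\tau$ preserves a base of the roots of $\hat G$ which consists of the simple roots of $\hat H$ and one further root. After changing $\vartheta$ by an element of $Z(\hat H)$, it preserves a pinning of $\hat G$. The argument for ($*$), applied to $\hat G$, shows that $A_i$ acts by one scalar on all fixed weight lines. Moreover $s^{c'}\in Z(\hat G)N_c(Z(\hat H))$. So $\Psi$ is positive.

\emph{The remaining cases.} We may now assume that $(Z(\hat H)/Z(\hat G))^\tau=\{1,s\}$. The automorphism $\tau$ preserves the roots of $\hat G$ and a base of the roots of $\hat H$, which leaves five cases.
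\begin{enumerate}
\item[(a)] $\hat G=\mathrm{SL}(E)$, and $\vartheta$ is inner and exchanges $E_+$ and $E_-$.
\item[(b)] $\hat G=\mathrm{SL}(E)$, and $\tau$ acts as $-w_0$ on both $\mathrm{GL}(E_+)$ and $\mathrm{GL}(E_-)$.
\item[(c)] The $E_\pm$ are isotropic, $g$ exchanges them, and $\tau$ acts as $-w_0$ on $\mathrm{GL}(E_+)$.
\item[(d)] The $E_\pm$ are non-degenerate and $g$ exchanges them.
\item[(e)] The $E_\pm$ are non-degenerate and $g$ preserves them. On each, $\tau$ is either trivial or changes the sign of one coordinate. In the second case the space is orthogonal of even dimension, and we call it \emph{twisted}.
\end{enumerate}
One has $\tau^2=1$, except in the orthogonal case of (d), where $\tau^2$ may change the sign of one coordinate in each of $E_\pm$.

\emph{Odd $c$.} We show that $\Psi$ is positive. If $\tau=1$, we may take $\vartheta=\mathrm{Int}(s^{c'})$. Then $s^{c'}A_i$ is proportional to $s^{c'(c+1)}$, which is a scalar.

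Let $\tau\ne1$. The $\tau^c$-fixed weights are the $\tau$-fixed ones. In (a), (b) and (c), such a weight is trivial on $Z(\hat H)^0$. The constituents of $V_i$ have distinct characters on this group. So at most one constituent contributes, and ($*$) applies.

In (d) and (e), fixed weights occur in only two situations. One is (e) with $V_i=E$. The other is (d) with $\tau^2=1$ and $V_i$ the half-spin representation containing the weights $(\epsilon,\epsilon)$. So either $\Psi=0$ or all the $V_i$ are equal. At most two constituents contribute, and $s$ acts on them by opposite scalars.

In both situations $g^2=\pm1$. Indeed, in (e) the restriction of $g$ to $E_\pm$ is, up to sign, the identity or a reflection. In (d) the element $g^2$ is central on each of $E_\pm$ and commutes with $g$. Hence $A_i^2$ is a scalar, and the two scalars in ($*$) agree up to sign. Replacing $t$ by $st$ changes their relative sign, so $\Psi$ is positive.

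\emph{Even $c$.} Now $c'$ is odd. In (c) and (d), $tg$ anticommutes with $s$ on $E$, so $\tr(s(tg)^c\mid E)=0$. In these two cases we may therefore assume that the $V_i$ are half-spin. If $\tau^c\ne1$, we are in (d), no weight is fixed, and $\Psi=0$.

Let $\tau^c=1$. Then $\vartheta^c$ is conjugation by an element of $(Z(\hat H)/Z(\hat G))^\tau=\{1,s\}$. So either every $s^{c'}A_i$ is a scalar, and $\Psi$ is positive, or
\[
\Psi=\mathrm{const}\cdot\prod_i\tr(su\mid V_i),\qquad u=N_c(t)\in(\hat T^\tau)^0 .
\]
We compute the factors in each case, writing $X_k$ for the coordinates of $u$ and $y$ for a variable. In type $A$ we scale $s$ to have eigenvalues $\pm1$. For an orthogonal transformation with torus coordinates $z_k$, put
\[
\Delta_\pm=\prod_k\bigl(z_k^{1/2}\pm z_k^{-1/2}\bigr).
\]
The spin character is $\Delta_+$, and the half-spin characters are $\frac12(\Delta_+\pm\Delta_-)$.

(a) Here $\det(1+ysu)=\prod_k(1-y^2X_k^2)$. So $\Psi$ is positive.

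(b) Let $\epsilon_\pm\in\{0,1\}$ be the parity of $\dim E_\pm$. We may assume that $\epsilon_+\ge\epsilon_-$. Then $\det(1+ysu)$ equals
\[
(1+y)^{\epsilon_+}(1-y)^{\epsilon_-}\prod_{k\in I'}(1+yX_k)(1+yX_k^{-1})\prod_{k\in I''}(1-yX_k)(1-yX_k^{-1}).
\]
Substitute $-X_k$ for $X_k$ when $k\in I''$. If $\epsilon_-=0$, the coefficient of $y^r$ becomes the character of $\wedge^r$ of the standard representation of type $B$ or $C$. If $\epsilon_-=1$, it becomes $\wedge^r-\wedge^{r-2}$ in type $C$. By the Lefschetz decomposition this is zero or, up to sign, a character. So $\Psi$ is zero or a signed character with integral weights.

(c) The coordinates of $su$ are $iX_k$ and $iX_k^{-1}$, and possibly $i$. Both $\Delta_\pm$ are constant multiples of $\prod_k(X_k+X_k^{-1})$. So $\Psi$ is positive.

(d) The coordinates of $su$ are $X_k$ and $-X_k$. If $\tau^2\ne1$, they include $1$ and $-1$, so $\Delta_\pm=0$. If $\tau^2=1$, both $\Delta_\pm$ are constant multiples of $\prod_k(X_k-X_k^{-1})$. Up to isogeny, $H$ is then a restriction of scalars of a split even orthogonal group, with standard basis $e_k+\tau e_k$, and $X_k=e^{(c/2)(e_k+\tau e_k)}$. So $\Psi$ is zero or a signed character of type $B$ with $I'=\emptyset$.

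(e) Let $I'$ and $I''$ index the $\tau$-fixed coordinates of $E_+$ and $E_-$, so that $X_k=e^{ce_k}$. If $\dim E$ is even and exactly one of $E_\pm$ is twisted, we may assume that it is $E_+$. For $V_i=E$ the trace is
\[
\sum_{k\in I'}(X_k+X_k^{-1})-\sum_{k\in I''}(X_k+X_k^{-1})+a,\qquad a\in\{0,2\}.
\]
This gives a signed character with integral weights, of type $C$ if $a=0$ and of type $B$ if $a=2$.

Now let the $V_i$ be spin or half-spin representations. If $\tau=1$, then $\Psi$ is the signed character of $\bigotimes_iV_i$, of type $B$ or $D$. If $E_-$ is twisted, then $\Delta_+=0$, and if $E_+$ is twisted, then $\Delta_-=0$. So for $\tau\ne1$ we have $\Psi=0$ unless only $E_+$ is twisted. In that case each factor is a multiple of $\Delta_+$, and $\Psi$ is a signed character of type $B$.
\end{proof}

\subsection{Completion of the proofs}
\begin{Le}\label{dichotomy}
If $\Psi$ is positive or a signed character, then $(\Psi,\nu)$ satisfies \textup{(P)} or \textup{(O)} for every $\nu$.
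\end{Le}
\begin{proof}
If no exponent projects to $\nu$ under $\pr_M$, then (O) holds with $J=\emptyset$. Assume that one does. If $\Psi$ is positive, (P) holds with $L=M$, because $Q_M$ is trivial on $Z(\hat H)$.

Let $\Psi$ be a signed character, and fix a weight $\lambda$ with $\pr_M(c\lambda)=\nu$. Let $I_0=I_0'\sqcup I_0''$ be the set of $k$ with $\nu_k=0$.

\emph{A sufficient condition for \textup{(P)}.} Let $L$ be the centralizer in $M$ of $\sum_{k\in I_0''}e_k$. Define a vector $\epsilon$ by $\epsilon_k=0$ on $I'$, $\epsilon_k=1$ on $I_0''$, and $\epsilon_k=\mathrm{sign}(\nu_k)$ on the rest of $I''$. It is orthogonal to the coroots of $L$.

Two weights with the same image under $\pr_L$ differ by an integral vector $\beta$ orthogonal to $\epsilon$. Then $|\beta|''$ is even, so their coefficients have the same argument. Hence (P) holds as soon as $\lambda$ can be chosen with
\begin{equation}\label{balanced}
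\sum_{k\in I_0''}\lambda_k=0 .
\end{equation}
This is automatic if $M$ has no root supported on $I_0''$. So assume that it has one. These roots then span $\Q^{I_0''}$, and changing $\lambda$ on $I_0''$ does not change $\pr_M\lambda$. We will use that the set of weights of a representation contains unbroken root strings.

\emph{Type $B$.} Moving along the roots $\pm e_k$, we can replace each $\lambda_k$ with $k\in I_0''$ by $0$ in the integral case, and by either of $\pm\frac12$ in the half-integral case. This achieves \eqref{balanced}, unless the weights are half-integral and $|I_0''|$ is odd.

\emph{Types $C$ and $D$.} The sum of all coordinates of a weight is constant modulo $2$, so $I'$ and $I''$ play symmetric roles. We may thus assume that $M$ also has a root supported on $I_0'$, and we may change $\lambda$ on all of $I_0$. Moving along the roots $\pm e_k\pm e_l$, we reach a weight with $|\lambda_k|+|\lambda_l|\le1$ for all distinct $k,l\in I_0$. We may then permute these coordinates and change an even number of their signs.

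In the integral case, we can so arrange that $\lambda$ vanishes on $I_0''$. In the half-integral case, we can choose the signs on $I_0''$ freely and correct the parity on $I_0'$. This achieves \eqref{balanced} if $|I_0''|$ is even. By symmetry, (P) also holds if $|I_0'|$ is even.

\emph{The odd case.} In the cases that remain, the weights are half-integral and $|I_0''|$ is odd; in type $D$, $|I_0'|$ is odd as well. Let $J$ consist of the factor of $M^{\ad}$ belonging to $I_0''$ and, in type $D$, also the one belonging to $I_0'$. By condition (3) of Definition \ref{shapes}, these factors have the form required in (O). Their ranks are at least $3$, since they have roots.

The exponents $c\lambda$ are integral because $c$ is even. The involution $\theta_J$ lies in the Weyl group of type $B$, respectively $D$, on $I$, so it preserves $m$. It changes $|\lambda|''$ by $-2\sum_{k\in I_0''}\lambda_k$, which is an odd integer. So (O) holds.
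\end{proof}

\begin{proof}[Proof of Lemma A]
By the reduction to \eqref{product} and Lemmas \ref{shape} and \ref{dichotomy}, the pair $(\Psi_j,\nu)$ satisfies (P) or (O). Apply Corollary \ref{P} or Corollary \ref{O}.
\end{proof}

\begin{proof}[Proof of Lemma B]
If $n$ satisfies (E3), Lemma A gives a non-zero stable orbital integral of $\varphi_j$ on $H(F)_{j\nu}$, for some $\nu$ with $f^{\cH}(\nu)=\overline\nu_G(b)$. There are finitely many such $\nu$. We may therefore fix one and consider only the $n$ for which it works. Put $M=M_\nu$.

\emph{Finitely many test points at $p$.} Let $M'\subset M(F)$ be the open set of elements whose image in $M^{\ad}(F)$ is compact and strongly regular. These images lie in the conjugates of a single compact set. Howe's finiteness conjecture, proved in \cite{Cl89}, says that the invariant distributions supported on such a set of conjugates restrict to a finite-dimensional space on the Hecke algebra of any fixed level. So the functions $\gamma\mapsto\SO_{\bar\gamma}(\bar f)$, with $\bar f$ spherical on $M^{\ad}(F)$, span a finite-dimensional space $\mathcal V$ of locally constant functions on $M'$.

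Choose $e\ge1$ such that every maximal $\Q$-torus of $H$ splits over a field of degree dividing $e$. Let $\Lambda$ be the group of elements $\lambda(p)^e$, with $\lambda\in Y^\tau$ central in $M$. Its image in $Y^\tau/Q_M$ has finite index.

Let $C$ run over representatives for the quotient. For each $C$, choose finitely many points of $M'\cap M(F)^C$ such that an element of $\mathcal V$ vanishing at these points vanishes on all of $M'\cap M(F)^C$. Choose open neighbourhoods $U_i$ of these points, inside the same set, on which every element of $\mathcal V$ is constant.

By Lemma \ref{standard}, for each of our $n$ there are an $i$ and an $a\in\Lambda$ such that $\SO_\gamma(\varphi_j\chi^{\cH}_{b,n})\ne0$ for all strongly regular $\gamma\in aU_i$.

\emph{Global tori.} Let $\Sigma$ consist of $\infty$ and the primes at which $G$ is not quasi-split. For $v\in\Sigma$, consider the very regular elements of $H(\Q_v)$ whose centralizer transfers to $G$, with elliptic image if $v=\infty$. They form an open set $O_v$. By (E1) and (E2), its closure contains $1$.

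The closure of $H(\Q)$ in $\prod_{v\in\Sigma\cup\{p\}}H(\Q_v)$ is open and contains the factor $H(\Q_p)$. Indeed, the big cell reduces this to a maximal torus of a Borel subgroup. That torus splits over a cyclic extension at $p$, so $p$ contributes nothing to its defect of weak approximation \cite[\S3]{Sa}.

Hence there is a $\gamma_i\in H(\Q)$ that lies in every $O_v$ and is conjugate under $H(F)$ to a point of $U_i$. Let $T_i$ be its centralizer. At places outside $\Sigma$ every maximal torus transfers \cite[Corollary 2.2]{Ko82}, so (1) holds.

\emph{Bounded rational points.} Use the conjugation to regard $T_{i,F}$ as a maximal torus of $M$. Then $\Lambda$ consists of $e$-th powers in $T_i(F)$. These are norms from $T_i(k\otimes F)$, where $k$ is the splitting field of $T_i$. Since $T_i(k)$ is dense in $T_i(k\otimes F)$, all $e$-th powers lie in the closure of $T_i(\Q)$.

Choose compact open subgroups $U\subset T_i(F)$, with $\gamma_iU\subset U_i$, and $U^p\subset T_i(\Ap)$. Put $\Gamma=T_i(\Q)\cap U^p$. By finiteness of the class number, $\Gamma U$ has finite index in $T_i(F)$. So $T_i(\Q)U=R\Gamma U$ for some finite $R\subset T_i(\Q)$. Every coset $a\gamma_iU$ with $a\in\Lambda$ therefore meets $R\Gamma$.

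Finally, the elements that are not very regular, or at which $\tr\xi$ vanishes, lie in a proper closed subvariety $D$ of $T_i$. The group $T_i(\Q)\cap U$ is Zariski dense. By noetherianity it has a finite subset $R'$ with $\bigcap_{r\in R'}r^{-1}D=\emptyset$. So every $a\gamma_iU$ contains a point of $R'R\Gamma$ outside $D$, and $\Omega_i=R'RU^p$ satisfies (2).
\end{proof}

\section{Proof of Main Theorem}\label{proof}
\subsection{Lefschetz--Verdier trace formula}
The Kottwitz point is constant on $B(G_{\Q_p},\mu)$. So $b$ is determined by the image $\overline\nu^{\ad}(b)$ of its Newton point in $\mathcal N(G^{\ad})$.

\begin{Le}\label{newton}
A point $y\in\mathrm{Fix}$ lies over $\overline S_{K^p}(b)$ if and only if the image of $\gamma_y$ in $G^{\ad}(\Q_p)$ has Newton point $j\overline\nu^{\ad}(b)$.
\end{Le}
\begin{proof}
Let $y$ lie over $x\in S(\phi)$, and let $b_x$ index the stratum of $x$. In any representation, the valuations of the eigenvalues of the norm of $\delta$ are $j$ times the slopes of $\delta\sigma$. By (K1), $\gamma_y$ therefore has Newton point $j\overline\nu_G(b_\phi)$. We must show that $\overline\nu^{\ad}(b_\phi)=\overline\nu^{\ad}(b_x)$.

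Let $x$ be defined over $\F_{p^k}\supset\F_q$. Frobenius acts on the stalks at $x$ of the $\mathcal F_\rho$, for $\rho$ a representation of $G^{\ad}$. This defines a point $\mathrm{Fr}_x$ of $G^{\ad}\git G^{\ad}$. By (K1) with $g=1$, this point is rational and has Newton point $k\overline\nu^{\ad}(b_\phi)$. So it suffices to show that its Newton point is $k\overline\nu^{\ad}(b_x)$.

For data of Hodge type this follows from the agreement of the $\ell$-adic and crystalline Frobenius classes \cite[Corollary 2.3.1]{Ki17}; for $p=2$ see \cite[Chapter 5]{KSZ}. The assertion is insensitive to enlarging $k$, to prime-to-$p$ Hecke translation, and to passing to the adjoint Shimura variety. For $b_x$ these compatibilities are part of the construction of the strata \cite[\S2.3]{SZ}. Every point of the adjoint special fibre is a prime-to-$p$ Hecke translate of the image of a point of Hodge type \cite[2.2.5 and \S3.4]{Ki10}. The lemma follows.
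\end{proof}

Although \cite{SZ} assumes $p>2$, the argument shows that the Hodge type strata descend for $p=2$ as well. They are the level sets of the Galois- and Hecke-invariant function which sends $x$ to $1/k$ times the Newton point of $\mathrm{Fr}_x$.

\begin{Le}\label{naive}
For compact $\Omega\subset G(\Ap)$ there is an $n_0$ with the following property. For $n\ge n_0$, all $\xi$, and all $f^p$ supported in $\Omega$, the number $c_b(n,f^p,\xi)$ is the sum of the naive local terms over the stratum. If the closure of the stratum is proper, one can take $n_0=1$.
\end{Le}
\begin{proof}
We use Varshavsky's form of Fujiwara's theorem \cite[Theorem 2.3.2]{Va}. For a correspondence with finite projections, it gives a $d$ such that the naive trace formula holds for the twist by $\Frob_q^n$ whenever $q^n>d$. The same $d$ works for all sheaves and all cohomological correspondences.

Fix a neat $K_0^p$. Each $f^p$ is a combination of characteristic functions of sets $K^pgK^p$ with $K^p\subset K_0^p$ and $g\in\Omega$. The correspondence of $K^pgK^p$ on the stratum is finite \'etale over that of $K_0^pgK_0^p$. Pushing forward changes neither the trace nor the sum of the naive local terms. As $\Omega$ meets finitely many double cosets of $K_0^p$, a single $n_0$ suffices.

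The Hecke correspondences extend to finite \'etale correspondences on the closure of the stratum, and these preserve the boundary. If the closure is proper, part (c) of the cited theorem allows us to take for $d$ the largest ramification degree of the second projection, at points and along the boundary. This is $1$.
\end{proof}

\begin{Rk}\label{smalln}
The classical example of the modular curve $Y_1(N)$ shows that $n_0$ must depend on $\Omega$ in general. Take constant coefficients and the Hecke operator of a prime $m\equiv1\pmod N$. At a rational cusp, the two branches of the twisted correspondence meet the diagonal with multiplicities $1$ and $\min(m,p^n)$. That cusp contributes $1+m$ to the trace on the boundary. So the naive formula fails for $m>p^n$. The supersingular stratum is proper, so the failure occurs on the ordinary stratum.
\end{Rk}

\subsection{Stabilization of the Lefschetz--Verdier trace formula}
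\begin{Le}\label{truncated}
For every $n\ge1$, and $f^p$ as in \textup{(K1)},
\[
\sum_{y\in\mathrm{Fix}\ \mathrm{over}\ \overline S_{K^p}(b)}\tr\xi(\gamma_y)=\sum_{\cH\in\Eell(G)}\iota(G,H)\ST_e^{H_1}\bigl(h^p\cdot h_p\chi^{\cH}_{b,n}\cdot h_\infty\bigr).
\]
\end{Le}
\begin{proof}
\emph{Varying the coefficients.} Apply \eqref{total} to $\xi\otimes\rho$, where $\rho$ is a representation of $G^{\ad}$. By (K3), this multiplies each term on either side by the value of $\tr\rho$ at the corresponding point of $(G^{\ad}\git G^{\ad})(\Q)$. Finitely many points occur. The functions $\tr\rho$ span the coordinate ring of $G^{\ad}\git G^{\ad}$, so they interpolate any function on these points.

Hence \eqref{total} remains true if we keep only the terms whose point has Newton point $j\overline\nu^{\ad}(b)$. By Lemma \ref{newton}, the left side is then the desired one.

\emph{The right side.} If $\SO_\gamma(h)\ne0$, then $\gamma\in H(F)^C$ for a coset $C$ containing an exponent of $\Psi_j$. The image of $f^{\cH}(\nu_\gamma)$ in $\pi_1(G)\otimes\Q$ is therefore $j$ times the Galois average of $\mu$. This is also the image of $j\overline\nu_G(b)$. So the term of $\gamma$ is kept exactly when $\chi^{\cH}_{b,n}(\gamma)=1$. As in \cite[\S4.4]{Ke}, the function $\chi^{\cH}_{b,n}$ can be moved inside the stable orbital integral, being locally constant and constant on stable classes.
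\end{proof}

\subsection{Completion of the proof}
\textbf{The terms that vanish.} Let $\cH\notin\Eell(G)_{b,n}$. If (E1) fails, the transfer $h^p$ can be taken to be zero. If (E2) fails, or if $H$ is ramified at $p$, then $h=0$. Otherwise (E3) fails. By Lemma A and (K3), all stable orbital integrals of $h_p\chi^{\cH}_{b,n}$ then vanish.

In each case the term of $\cH$ is zero, which is the first assertion of part (2). Together with Lemmas \ref{naive} and \ref{truncated}, and linearity in $f^p$, this proves part (1).

\textbf{A global element.} Now let $\cH\in\Eell(G)_{b,n}$. Take $T_i$, $\Omega_i$ and $\gamma\in T_i(\Q)\cap\Omega_i$ from Lemma B. The element $\gamma$ transfers to $G(\Ap)$, so $\SO_\gamma(h^p)\ne0$ for some $f^p$. By (K3), $\SO_\gamma(h)\ne0$ for this $f^p$.

By (K4), $T_i$ has an admissible embedding in $G$ over $\Q$. We fix one for each $i$ that occurs, independently of $n$. It gives a pair $(\gamma_0,\kappa)$ with $N(\gamma_0,\kappa)\ne0$. We now construct a function that detects only this pair.

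\textbf{Isolating $\kappa$.} By the Chebotarev density theorem there is a prime $v\ne p$, depending only on $i$, whose Frobenius in the splitting field of $T_i$ is a complex conjugation. Then $(\hat T_i/Z(\hat G))^{\Gamma_{\Q_v}}$ is finite. By Tate--Nakayama duality, distinct elements of $\mathfrak K(T_i/\Q)$ therefore define distinct characters of
\[
\mathfrak D=\ker\bigl(H^1(\Q_v,T_i)\to H^1(\Q_v,G)\bigr).
\]
For each $d\in\mathfrak D$, fix a stably conjugate embedding $T_{i,\Q_v}\to G_{\Q_v}$ with invariant $d$. Let $\gamma_0^d\in G(\Ap)$ be the image of $\gamma$ under this embedding at $v$, and equal to $\gamma_0$ elsewhere. Since $\gamma\in\Omega_i$, all the $\gamma_0^d$ lie in a compact open set $\Omega$ that does not depend on $n$.

The conjugacy classes in the stable class of $\gamma_0$ in $G(\Ap)$ are closed, and only finitely many of them meet $\Omega$ \cite[Proposition 7.1]{Ko86}. So there is an $f^p$ supported in $\Omega$ whose orbital integral is $\kappa(d)^{-1}$ at each $\gamma_0^d$, and zero at the other classes in the stable class. For $\kappa'\in\mathfrak K(T_i/\Q)$ we obtain
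\begin{equation}\label{orth}
\Or^{\kappa'}_{\gamma_0}(f^p)=\begin{cases}|\mathfrak D|&\text{if }\kappa'=\kappa,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\textbf{Isolating $\gamma_0$.} Choose a level $K^p$ for $f^p$, and put $Z^p=Z(\Ap)\cap K^p$. Finitely many pairs $(\cH',\gamma')$ contribute to the truncated terms for $f^p$. Let $o'\in(G\git G)(\Q)$ be the image of such a $\gamma'$, and let $o$ be the image of $\gamma_0$.

Suppose that $o'\in Z^po$ in $(G\git G)(\Ap)$. Since $\gamma$ is very regular, the stabilizer of $o$ in $Z$ is trivial. Hence $o'=zo$ with $z\in Z(\Q)\cap K^p$. Both points have Newton point $j\overline\nu_G(b)$, so $z$ is compact at $p$ and lies in $K_p$. The element $\gamma'$ is taken modulo $Z(\Q)\cap K$, so we may assume that $o'=o$.

Choose a locally constant $Z^p$-invariant function $\psi$ on $(G\git G)(\Ap)$ which is $1$ at $o$ and $0$ at the finitely many $o'\notin Z^po$. Replace $f^p$ by $\psi f^p$. The new function is still supported in $\Omega$ and still satisfies \eqref{orth}. It is bi-invariant under an open subgroup of $K^p$ containing $Z^p$, so the sums in (K2) keep their indices and weights. Its transfers are the old ones multiplied by $\psi$.

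Only pairs with $o'=o$ now survive. By (K4), such a pair contributes
\[
w(\gamma')\,N(\gamma_0,\kappa')\Or^{\kappa'}_{\gamma_0}(f^p)
\]
for some $\kappa'\in\mathfrak K(T_i/\Q)$. By \eqref{orth} this is zero unless $\kappa'=\kappa$, and in that case $\cH'=\cH$. So the terms of all other data vanish. The pair $(\cH,\gamma)$ does occur, so the term of $\cH$ is a positive multiple of $N(\gamma_0,\kappa)\ne0$. This proves part (2), and with it the theorem. \qed

\begin{thebibliography}{BMS}
\bibitem[BMS]{BMS} A.~Bertoloni Meli and S.~W.~Shin, \emph{The stable trace formula for Igusa varieties, II}, arXiv:2205.05462.
\bibitem[BW]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
\bibitem[Cl89]{Cl89} L.~Clozel, \emph{Orbital integrals on $p$-adic groups: a proof of the Howe conjecture}, Ann. of Math. 129 (1989).
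\bibitem[Cl90]{Cl90} L.~Clozel, \emph{The fundamental lemma for stable base change}, Duke Math. J. 61 (1990).
\bibitem[De76]{De76} P.~Deligne, \emph{Le support du caract\`ere d'une repr\'esentation supercuspidale}, C. R. Acad. Sci. Paris 283 (1976).
\bibitem[De79]{De79} P.~Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de mod\`eles canoniques}, Proc. Sympos. Pure Math. 33, part 2 (1979).
\bibitem[He]{He} X.~He, \emph{Cocenters of $p$-adic groups, I: Newton decomposition}, Forum Math. Pi 6 (2018).
\bibitem[HN]{HN} X.~He and S.~Nie, \emph{Minimal length elements of extended affine Weyl groups}, Compos. Math. 150 (2014).
\bibitem[Ke]{Ke} D.~Kelkar, \emph{Stable trace formula for Newton strata of Shimura varieties}, arXiv:2609.18665.
\bibitem[Ki10]{Ki10} M.~Kisin, \emph{Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).
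\bibitem[Ki17]{Ki17} M.~Kisin, \emph{Mod $p$ points on Shimura varieties of abelian type}, J. Amer. Math. Soc. 30 (2017).
\bibitem[KSZ]{KSZ} M.~Kisin, S.~W.~Shin and Y.~Zhu, \emph{The stable trace formula for Shimura varieties of abelian type}, arXiv:2110.05381.
\bibitem[Ko82]{Ko82} R.~Kottwitz, \emph{Rational conjugacy classes in reductive groups}, Duke Math. J. 49 (1982).
\bibitem[Ko84]{Ko84} R.~Kottwitz, \emph{Shimura varieties and twisted orbital integrals}, Math. Ann. 269 (1984).
\bibitem[Ko86]{Ko86} R.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. 275 (1986).
\bibitem[Ko88]{Ko88} R.~Kottwitz, \emph{Tamagawa numbers}, Ann. of Math. 127 (1988).
\bibitem[Ko90]{Ko90} R.~Kottwitz, \emph{Shimura varieties and $\lambda$-adic representations}, in: Automorphic forms, Shimura varieties, and $L$-functions, vol.~I, Academic Press, 1990.
\bibitem[Ko92]{Ko92} R.~Kottwitz, \emph{Points on some Shimura varieties over finite fields}, J. Amer. Math. Soc. 5 (1992).
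\bibitem[Kr]{Kr} A.~Kret, \emph{The basic stratum of some simple Shimura varieties}, Math. Ann. 356 (2013).
\bibitem[Li1]{Li1} Y.~Liu, \emph{An automorphic description of the zeta function of the basic stratum of certain Kottwitz varieties}, arXiv:2411.01224.
\bibitem[Li2]{Li2} Y.~Liu, \emph{The cohomology of certain intermediate strata of Kottwitz varieties}, arXiv:2507.04122.
\bibitem[Sa]{Sa} J.-J.~Sansuc, \emph{Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres}, J. reine angew. Math. 327 (1981).
\bibitem[SZ]{SZ} X.~Shen and C.~Zhang, \emph{Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. 26 (2022).
\bibitem[Sh]{Sh} S.~W.~Shin, \emph{A stable trace formula for Igusa varieties}, J. Inst. Math. Jussieu 9 (2010).
\bibitem[Va]{Va} Y.~Varshavsky, \emph{Lefschetz--Verdier trace formula and a generalization of a theorem of Fujiwara}, Geom. Funct. Anal. 17 (2007).
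\end{thebibliography}
\end{document}
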